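\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\E{{\mathbb{E}}}
\def\cE{{\mathcal{E}}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{Annealed Green function bounds from the energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be the Green function of a random, uniformly elliptic conductance
model on $\Z^d$, $d\ge2$, whose law is stationary and satisfies a logarithmic
Sobolev inequality. Marahrens and Otto \cite{MO} proved that
$\nabla_x\nabla_yG(x,y)$ and $\nabla_xG(x,y)$ decay like $|x-y|^{-d}$ and
$|x-y|^{1-d}$ in every stochastic $L^p$-norm with $p<\infty$. We give a short,
self-contained proof of this theorem. The logarithmic Sobolev inequality is
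applied once, to the energy of a spatially averaged dipole potential. The
decay then follows from Caccioppoli's estimate and the Cauchy--Schwarz
inequality. The argument needs no heat kernel bounds, no correctors and no
regularity theory. The first moment bounds of Delmotte and Deuschel \cite{DD},
from which the original proof starts, come out as a special case.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\noindent\emph{MSC2020 subject classifications.} Primary: 35B27,
Secondary: 35J08, 39A70, 60H25\\
\emph{Key words} Random conductances, Green function, annealed estimates,
logarithmic Sobolev inequality}
\renewcommand{\thefootnote}{\arabic{footnote}}


\section*{Outline}

Section \ref{sec:setting} fixes the notation and records the energy estimate.
Section \ref{sec:main} states the hypotheses on the ensemble and the theorem.
In Section \ref{sec:earlier} we compare our argument with the existing ones
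and say which ideas are borrowed. Section \ref{sec:ingredients} formulates the
three lemmas of which the argument consists. They are proved, along with the
theorem, in Section \ref{sec:proofs}. The proofs quote no estimate from the
literature.


\section{Discrete equations and dipole potentials}\label{sec:setting}

We adopt the setting of \cite{MO}. Fix $d\ge2$ and $\lambda\in(0,1)$. The set
$\E^d$ consists of the edges $b=[x,x+e_i]$ with $x\in\Z^d$ and $1\le i\le d$.
For such an edge we write $x_b:=x$ and $\nabla u(b):=u(x+e_i)-u(x)$, and
$b+z$ is its translate by $z\in\Z^d$. In the Euclidean distances $|b-b'|$ and
$|b-x|$, an edge stands for its midpoint. We denote by $|\cdot|_\infty$ the
maximum norm on $\Z^d$, by $\|\cdot\|$ the $\ell^2$-norm on vertices or on
edges, and by $\nabla^*$ the adjoint of $\nabla$. A \emph{coefficient field}
is an element $a$ of $\Omega:=[\lambda,1]^{\E^d}$, a space which carries the
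product topology.

\medskip

As in \cite[Section 1]{MO}, we approach the Green function $G$ of
$\nabla^*a\nabla$ through a massive term. For $0<T<\infty$, the form
\[
 \cE(u,\varphi):=T^{-1}\sum_xu(x)\varphi(x)+\sum_e\nabla u(e)a(e)\nabla\varphi(e)
\]
is a scalar product on $\ell^2(\Z^d)$ whose norm $\|\cdot\|_\cE$ is equivalent
to $\|\cdot\|$. The Green function $G_T$ of $T^{-1}+\nabla^*a\nabla$ is defined
by $G_T(\cdot,y)\in\ell^2(\Z^d)$ and $\cE(G_T(\cdot,y),\varphi)=\varphi(y)$ for
all $\varphi\in\ell^2(\Z^d)$. It is symmetric. With derivatives acting on the
edge variables, we have
\begin{equation}\label{limit}
 \nabla G(b,x)=\lim_{T\to\infty}\nabla G_T(b,x),\qquad
 \nabla\nabla G(b,b')=\lim_{T\to\infty}\nabla\nabla G_T(b,b').
\end{equation}
For $d>2$ this holds because $G_T$ increases to $G$. For $d=2$ it serves as
the definition of the left-hand sides, see also Remark \ref{R.limit}. We keep
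$T$ fixed until the last step of the proof. A constant $C(\ldots)$ depends on
the listed arguments only, and thus never on $T$.

\medskip

We work with the \emph{dipole potential} $u_b:=\nabla G_T(b,\cdot)$ of an edge
$b$. It is the unique element of $\ell^2(\Z^d)$ with
\begin{equation}\label{dipole}
 \cE(u_b,\varphi)=\nabla\varphi(b)\quad\text{for all }\varphi\in\ell^2(\Z^d).
\end{equation}
We abbreviate its gradient by
\[
 \Gamma(e,b):=\nabla\nabla G_T(e,b)=\nabla u_b(e)=\cE(u_e,u_b)=\Gamma(b,e).
\]
If $g:\E^d\to\R$ has finite support, then $v:=\sum_eg(e)u_e$ satisfies
$\lambda\|\nabla v\|^2\le\cE(v,v)=\sum_eg(e)\nabla v(e)\le\|g\|\|\nabla v\|$.
This is the \emph{energy estimate}
\begin{equation}\label{energy}
 \sum_b\Big(\sum_eg(e)\Gamma(e,b)\Big)^2\le\lambda^{-2}\sum_eg(e)^2.
\end{equation}
Taking for $g$ the indicator of one edge and using symmetry, we get
\begin{equation}\label{rows}
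 \sum_b\Gamma(e,b)^2\le\lambda^{-2},\qquad
 \sum_e\Gamma(e,b)^2\le\lambda^{-2},\qquad
 |\Gamma(e,b)|\le\lambda^{-1}.
\end{equation}

Objects belonging to a second field $\tilde a\in\Omega$ carry a tilde. The
identity $\tilde\cE(\tilde u_b-u_b,\varphi)=\sum_e\big((a-\tilde a)\nabla u_b\nabla\varphi\big)(e)$
and dominated convergence show that $\Omega\ni a\mapsto u_b\in\ell^2(\Z^d)$ is
continuous. This settles all questions of measurability below.


\section{The ensemble and the theorem}\label{sec:main}

An \emph{ensemble} is a Borel probability measure on $\Omega$, and
$\langle\cdot\rangle$ denotes its expectation. It is \emph{stationary} if it
is invariant under $a\mapsto a(\cdot+z)$ for every $z\in\Z^d$. Given
$\zeta:\Omega\to\R$, we write $\osc_{a(e)}\zeta$ for the supremum minus the
infimum of $\zeta$ as $a(e)$ runs through $[\lambda,1]$ while all other
coefficients are frozen.

\begin{definition}\label{D}{\rm\cite[Definition 1]{MO}.}
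The logarithmic Sobolev inequality (LSI) with constant $\rho>0$ is the
statement that every random variable $\zeta$ obeys
\begin{equation}\label{LSI}
 \Big\langle\zeta^2\log\frac{\zeta^2}{\langle\zeta^2\rangle}\Big\rangle
 \le\frac1{2\rho}\Big\langle\sum_e\Big(\osc_{a(e)}\zeta\Big)^2\Big\rangle.
\end{equation}
\end{definition}

We need \eqref{LSI} only for continuous $\zeta$. The result to be proved is
\cite[Theorem 1]{MO}:

\begin{theorem}\label{T}{\rm [Marahrens and Otto].}
Suppose that the ensemble is stationary and that \eqref{LSI} holds. Then
\begin{align}
 \langle|\nabla\nabla G(b,b')|^p\rangle^{\frac1p}
 &\le C(d,\lambda,\rho,p)(|b-b'|+1)^{-d},\label{T.1}\\
 \langle|\nabla G(b,x)|^p\rangle^{\frac1p}
 &\le C(d,\lambda,\rho,p)(|b-x|+1)^{1-d}\label{T.2}
\end{align}
for every $1\le p<\infty$, all edges $b,b'$ and every vertex $x$.
\end{theorem}

The exponent is called $2p$ in \cite{MO}. The proof, which is completed in
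Subsection \ref{ssec:T}, gives the same bounds for $G_T$, uniformly in $T$.

\begin{remark}\label{R.DD}
For $p=1$ the proof does not use \eqref{LSI}. It therefore also establishes
the first moment bounds of Delmotte and Deuschel for arbitrary stationary
ensembles, in the form stated in \cite[Proposition 1]{MO}.
\end{remark}


\section{Relation to earlier approaches}\label{sec:earlier}

We know of two routes to estimates of this kind. The first is that of
\cite{MO}, carried over to the continuum in \cite{GM}. It takes the case $p=1$
from \cite{DD}, where it is derived from heat kernel bounds. The LSI is then
applied to the numbers $\nabla\nabla G(b,b')$ and $\nabla G(b,x)$, by way of a
reverse H\"older inequality with a small parameter \cite[Lemma 4]{MO}.
Absorbing the error terms takes two weighted convolution estimates
\cite[Lemma 5]{MO}. These in turn rest on two quenched bounds on annuli
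\cite[Lemma 6]{MO}, one proved by hole filling and one imported from
\cite{GO}. Elliptic proofs of the case $p=1$ were later found in \cite{MO2}
and, for continuum systems, in \cite{CGO}. They do not concern the passage to
higher moments.

\medskip

The second route first develops large-scale Lipschitz regularity for
$a$-harmonic functions, with moment bounds on the random radius at which it
sets in \cite{GNO}, and deduces the Green function estimates from it
\cite{BG}; see \cite{AKM} for ensembles with finite range of dependence. This
requires a quantitative homogenization theory. In return it gives much better
stochastic integrability than Theorem \ref{T} asserts, which we do not pursue.

\medskip

Our proof does not depend on any of these results, but it borrows several
ideas.
\begin{itemize}
\item The closest precedent for Lemma \ref{L1} is the argument of Bella and
Otto \cite[Section 3]{BO} for the gradient of the corrector on a torus; see
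also \cite{BMN}. They notice that, thanks to \eqref{rows} and stationarity,
the sensitivity of this stationary field is controlled by the field itself,
and they conclude by Herbst's argument. Steps 2 and 3 in Subsection
\ref{ssec:L1} follow that scheme. The formula for the change of one
coefficient and the discrete Caccioppoli identity both appear in \cite{MO}.
\item Lemma \ref{L2} is an instance of a known principle: by Caccioppoli's
estimate, the energy of an $a$-harmonic function is controlled by its low
frequencies. Versions with linear functionals are found in \cite{BO,BGO}. In
\cite{BG,CGO} they are applied to $\nabla\nabla G$, together with the duality
argument of Avellaneda and Lin \cite{AL}, which corresponds to our use of
\eqref{energy}.
\item Delmotte and Deuschel \cite{DD} use stationarity to move a sum from one
argument of the Green function to the other. This is the mass transport
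principle, cf.\ \cite[Chapter 8]{LP}. They also bound the mixed derivative by
a product of two $\ell^2$-norms, by means of the semigroup property. Lemma
\ref{L3} plays that role here.
\end{itemize}
What we believe to be new is the choice of the two quantities $F_r(b)$ and
$D_R(b)$ below, and the recursion that links them. As a function of $b$, the
first is a stationary field, so that the argument of \cite{BO} applies to it.
This removes all spatial weights from the probabilistic part of the proof, and
with them the need for any a priori decay of $G$.


\section{The three ingredients of the proof}\label{sec:ingredients}

For real $r>0$, we define a cube and the corresponding moving average by
\[
 Q_r:=\{z\in\Z^d:|z|_\infty<r\},\qquad
 M_ru(x):=\frac1{|Q_r|}\sum_{z\in Q_r}u(x+z).
\]
Note that $|Q_r|=(2\lceil r\rceil-1)^d\ge r^d$. We measure the dipole
potential in two ways:
\begin{align*}
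 F_r(b)&:=\|\nabla M_ru_b\|,\\
 D_R(b)&:=\inf\big\{\|u_b-\varphi\|_\cE:\varphi=0\text{ outside }x_b+Q_R\big\}.
\end{align*}
Thus $F_r(b)^2$ is the energy that survives averaging on scale $r$. In
electrical terms, $D_R(b)^2$ is the amount by which the effective resistance
across $b$ drops when all vertices outside $x_b+Q_R$ are grounded.

\medskip

The ensemble enters only through the first lemma.

\begin{lemma}\label{L1}
Under the hypotheses of Theorem \ref{T}, we have for all $r>0$, $b\in\E^d$ and
$1\le p<\infty$
\begin{equation}\label{L1.0}
 \langle F_r(b)^{2p}\rangle^{\frac1{2p}}\le C(d,\lambda,\rho,p)\,r^{-\frac d2}.
\end{equation}
For $p=1$, stationarity suffices and the constant is $C(d,\lambda)$.
\end{lemma}

The other two lemmas hold for every $a\in\Omega$. The next one lets $D$
inherit the decay of $F$. What matters is that the factor $r/R$ can be made
small while the ratio of the two radii stays equal to $5$.

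\begin{lemma}\label{L2}
There is $C_0=C_0(d,\lambda)\ge1$ such that for all $b\in\E^d$, all integers
$R\ge1$ and all real $0<r\le R$
\begin{equation}\label{L2.0}
 D_{5R}(b)\le C_0\Big(\frac rR\,D_R(b)+F_r(b)\Big).
\end{equation}
\end{lemma}

The last lemma turns the rate $R^{-d/2}$ for $D_R$ into the pointwise rate
$R^{-d}$.

\begin{lemma}\label{L3}
If $R\ge1$ is an integer and $|x_b-x_{b'}|_\infty\ge2R$, then
\begin{equation}\label{L3.0}
 |\Gamma(b,b')|\le D_R(b)\,D_R(b').
\end{equation}
\end{lemma}

This yields \eqref{T.1}, and \eqref{T.2} follows by summing along a ray.


\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{L1}}\label{ssec:L1}

We write $F=F_r$ and $B:=\{[0,e_1],\ldots,[0,e_d]\}$. By uniqueness in
\eqref{dipole}, replacing $a$ by $a(\cdot+z)$ turns $\Gamma(e,b)$ into
$\Gamma(e+z,b+z)$ and $F(b)$ into $F(b+z)$. So it is enough to treat $b\in B$.
By \eqref{rows} we have $F\le\lambda^{-1}$, so that all moments are finite.

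\medskip

{\bf Step 1}. The case $p=1$. We claim that
\begin{equation}\label{L1.1}
 \sum_{b\in B}\langle F(b)^2\rangle\le d\lambda^{-2}r^{-d}.
\end{equation}
Let $h(e,b)\ge0$ be random variables with $h(a(\cdot+z);e,b)=h(a;e+z,b+z)$.
Stationarity gives $\langle h(e+z,b)\rangle=\langle h(e,b-z)\rangle$. Summing
over $e,b\in B$ and $z\in\Z^d$, we obtain
\begin{equation}\label{transport}
 \sum_{b\in B}\Big\langle\sum_{e\in\E^d}h(e,b)\Big\rangle
 =\sum_{e\in B}\Big\langle\sum_{b\in\E^d}h(e,b)\Big\rangle.
\end{equation}
We use this for
\[
 h(e,b)=\big(\nabla M_ru_b(e)\big)^2
 =\Big(\frac1{|Q_r|}\sum_{z\in Q_r}\Gamma(e+z,b)\Big)^2.
\]
The sum over $e$ equals $F(b)^2$. By \eqref{energy}, the sum over $b$ is at
most $\lambda^{-2}|Q_r|^{-1}$. This proves \eqref{L1.1}.

\medskip

{\bf Step 2}. Change of one coefficient. We claim that for all edges $e,b$
\begin{equation}\label{L1.2}
 \Big(\osc_{a(e)}F(b)^p\Big)^2
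 \le C(\lambda,p)\,\Gamma(e,b)^2\big(F(b)^{2p}+F(e)^{2p}\big).
\end{equation}
Let $\tilde a\in\Omega$ agree with $a$ off $e$, and put $t:=a(e)-\tilde a(e)$,
so that $|t|\le1-\lambda$. Then
$\cE(\tilde u_b,\varphi)=\nabla\varphi(b)+t\tilde\Gamma(e,b)\nabla\varphi(e)$
for all $\varphi\in\ell^2(\Z^d)$, which by \eqref{dipole} means
\begin{equation}\label{rankone}
 \tilde u_b=u_b+t\,\tilde\Gamma(e,b)\,u_e.
\end{equation}
Exchanging the roles of $a$ and $\tilde a$ and taking the gradient at $e$, we
find $\tilde\Gamma(e,b)=(1+t\tilde\Gamma(e,e))\Gamma(e,b)$. Hence
$|\tilde\Gamma(e,b)|\le\lambda^{-1}|\Gamma(e,b)|$ by \eqref{rows}. Now
\eqref{rankone} and the triangle inequality for the seminorm
$\|\nabla M_r\cdot\|$ give
\[
 |\tilde F(b)-F(b)|\le\lambda^{-1}|\Gamma(e,b)|F(e)\le\lambda^{-2}F(e).
\]
By the mean value theorem,
\[
 |\tilde F(b)^p-F(b)^p|
 \le p\big(F(b)+\lambda^{-2}F(e)\big)^{p-1}\lambda^{-1}|\Gamma(e,b)|F(e).
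\]
The right-hand side does not involve $\tilde a$, so the oscillation is at most
twice this quantity. This implies \eqref{L1.2}.

\medskip

{\bf Step 3}. Conclusion. Let $\zeta:=\max_{b\in B}F(b)^p$, so that
$\osc_{a(e)}\zeta\le\max_{b\in B}\osc_{a(e)}F(b)^p$. We sum \eqref{L1.2} over
$b\in B$ and $e\in\E^d$, apply \eqref{transport} to
$h(e,b)=\Gamma(e,b)^2F(e)^{2p}$, and then use \eqref{rows}:
\begin{align*}
 &\Big\langle\sum_e\Big(\osc_{a(e)}\zeta\Big)^2\Big\rangle\\
 &\le C(\lambda,p)\bigg(\sum_{b\in B}\Big\langle F(b)^{2p}\sum_{e\in\E^d}\Gamma(e,b)^2\Big\rangle
 +\sum_{e\in B}\Big\langle F(e)^{2p}\sum_{b\in\E^d}\Gamma(e,b)^2\Big\rangle\bigg)\\
 &\le C(d,\lambda,p)\langle\zeta^2\rangle.
\end{align*}
We may suppose $\langle\zeta^2\rangle>0$. By \eqref{LSI}, the probability
density $\omega:=\zeta^2/\langle\zeta^2\rangle$ then satisfies
$\langle\omega\log\omega\rangle\le K$ with $K=K(d,\lambda,\rho,p)$. Jensen's
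inequality for the measure $\langle\omega\,\cdot\,\rangle$, which is carried
by $\{\omega>0\}$, yields
\[
 \langle\omega^{\frac1p}\rangle
 =\big\langle\omega\exp\big(-(1-\tfrac1p)\log\omega\big)\big\rangle
 \ge\exp\big(-(1-\tfrac1p)\langle\omega\log\omega\rangle\big)\ge\exp(-K).
\]
In other words,
\[
 \Big\langle\max_{b\in B}F(b)^{2p}\Big\rangle^{\frac1p}
 \le\exp(K)\Big\langle\max_{b\in B}F(b)^2\Big\rangle,
\]
and \eqref{L1.0} follows from \eqref{L1.1}.\qed


\subsection{Proof of Lemma \ref{L2}}\label{ssec:L2}

After a translation we have $x_b=0$. We write $u=u_b$ and
$A:=\{x\in\Z^d:2R\le|x|_\infty\le5R\}$, and we define
\[
 \chi(x):=\min\Big\{1,\max\Big\{0,4-\frac{|x|_\infty}R\Big\}\Big\},\qquad
 c:=\frac{\sum_y\chi(y)^2M_ru(y)}{\sum_y\chi(y)^2}.
\]

{\bf Step 1}. Caccioppoli's estimate. We claim that
\begin{equation}\label{L2.1}
 D_{5R}(b)^2\le dR^{-2}\sum_{x\in A}(u(x)-c)^2.
\end{equation}
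Set $v:=u-c$, and take $\eta:=(M_r(\chi^2))^{1/2}$ as cut-off function. We have
$\eta(x)=1$ for $|x|_\infty\le2R$ and $\eta(x)=0$ for $|x|_\infty\ge5R$. In
particular, an edge with $\nabla\eta\ne0$ has both endpoints in $A$. By the
triangle inequality in $\ell^2(Q_r)$, the bound $|\nabla\chi|\le R^{-1}$
implies $|\nabla\eta|\le R^{-1}$. The reason for this choice of $\eta$ is
that, $M_r$ being symmetric,
\begin{equation}\label{meanzero}
 \sum_x\eta^2v=\sum_x\chi^2(M_ru-c)=0.
\end{equation}
Since $\eta=1$ at both endpoints of $b$, equation \eqref{dipole} shows that
$\cE(u,u)$, $\cE(u,\eta v)$ and $\cE(u,\eta^2v)$ all equal $\nabla u(b)$.
Therefore
\begin{align*}
 \|u-\eta v\|_\cE^2&=\cE(\eta v,\eta v)-\cE(u,\eta^2v)\\
 &=-T^{-1}c\sum_x\eta^2v+\sum_{e=[x,y]}a(e)(\nabla\eta(e))^2v(x)v(y).
\end{align*}
In the second line we used $\nabla u=\nabla v$ and, on each edge $e=[x,y]$,
the algebraic identity
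$(\nabla(\eta v))^2-\nabla v\,\nabla(\eta^2v)=(\nabla\eta)^2v(x)v(y)$. The first
term vanishes by \eqref{meanzero}. The second is at most $dR^{-2}\sum_Av^2$,
because $2v(x)v(y)\le v(x)^2+v(y)^2$ and each vertex lies on $2d$ edges. As
$\eta v$ vanishes outside $Q_{5R}$, we obtain \eqref{L2.1}.

\medskip

{\bf Step 2}. Poincar\'e's estimate on the scales $r$ and $R$. We claim that
\begin{align}
 \sum_{x\in A}(u-M_ru)^2&\le\lambda^{-1}d^2r^2D_R(b)^2,\label{L2.2}\\
 \sum_{x\in A}(M_ru-c)^2&\le C(d)R^2F_r(b)^2.\label{L2.3}
\end{align}
Inserted into \eqref{L2.1}, these two bounds prove the lemma. Both come from
the inequality
\begin{equation}\label{shift}
 \|f(\cdot+z)-f\|\le d\,|z|_\infty\|\nabla f\|,
\end{equation}
which follows by writing $z$ as a sum of at most $d|z|_\infty$ unit steps.

For \eqref{L2.2}, let $\varphi$ vanish outside $Q_R$ and put $f:=u-\varphi$.
Since $r\le R$, both $\varphi$ and $M_r\varphi$ vanish on $A$. Averaging
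\eqref{shift} over $z\in Q_r$, we thus get
\[
 \sum_{x\in A}(u-M_ru)^2\le\|f-M_rf\|^2\le d^2r^2\|\nabla f\|^2
 \le\lambda^{-1}d^2r^2\|u-\varphi\|_\cE^2.
\]
It remains to take the infimum over $\varphi$.

For \eqref{L2.3}, put $f:=M_ru$. The number $c$ is a weighted mean of the
values $f(y)$, $y\in Q_{4R}$, with weights
$\chi(y)^2/\sum\chi^2\le R^{-d}$. For such $y$ and for $x\in A$ we have
$y-x\in Q_{9R}$. Hence Jensen's inequality and \eqref{shift} give
\[
 \sum_{x\in A}(f(x)-c)^2\le R^{-d}\sum_{z\in Q_{9R}}\|f(\cdot+z)-f\|^2
 \le C(d)R^2\|\nabla f\|^2,
\]
and $\|\nabla f\|=F_r(b)$.\qed


\subsection{Proof of Lemma \ref{L3}}\label{ssec:L3}

Let $\varphi$ vanish outside $x_b+Q_R$ and let $\varphi'$ vanish outside
$x_{b'}+Q_R$. Since $Q_R=\{|z|_\infty\le R-1\}$, the two cubes are at distance
at least $2$, so that $\cE(\varphi,\varphi')=0$. The endpoints of $b$ are at
distance at least $2R-1\ge R$ from $x_{b'}$ in the maximum norm, so that
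$\cE(u_b,\varphi')=\nabla\varphi'(b)=0$. In the same way,
$\cE(u_{b'},\varphi)=0$. Consequently
\[
 |\Gamma(b,b')|=|\cE(u_b,u_{b'})|=|\cE(u_b-\varphi,u_{b'}-\varphi')|
 \le\|u_b-\varphi\|_\cE\,\|u_{b'}-\varphi'\|_\cE.
\]
Taking the infimum over $\varphi$ and $\varphi'$ gives \eqref{L3.0}.\qed


\subsection{Proof of Theorem \ref{T}}\label{ssec:T}

In this subsection, $C$ stands for $C(d,\lambda,\rho,p)$.

\medskip

{\bf Step 1}. We claim that for every edge $b$ and every integer $k\ge0$
\begin{equation}\label{T.3}
 m_k:=5^{\frac{kd}2}\big\langle D_{5^k}(b)^{2p}\big\rangle^{\frac1{2p}}\le C.
\end{equation}
Define $\epsilon=\epsilon(d,\lambda)\in(0,1)$ by $5^{d/2}C_0\epsilon=\frac12$.
Lemma \ref{L2} with $R=5^k$ and $r=\epsilon R$, followed by Lemma \ref{L1},
yields
\[
 m_{k+1}\le5^{\frac d2}C_0\big(\epsilon m_k+C\epsilon^{-\frac d2}\big)
 \le\tfrac12m_k+C.
\]
Moreover $m_0\le\lambda^{-1/2}$, because
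$D_1(b)^2\le\|u_b\|_\cE^2=\Gamma(b,b)\le\lambda^{-1}$. Now \eqref{T.3} follows
by induction.

\medskip

{\bf Step 2}. The mixed derivative. We claim that, with
$n:=|x_b-x_{b'}|_\infty$,
\begin{equation}\label{T.4}
 \langle|\Gamma(b,b')|^p\rangle^{\frac1p}\le C(n+1)^{-d}.
\end{equation}
For $n\le1$ this is contained in \eqref{rows}. For $n\ge2$, choose $R=5^k$
with $2R\le n<10R$. Lemma \ref{L3}, the Cauchy--Schwarz inequality and
\eqref{T.3} give
\[
 \langle|\Gamma(b,b')|^p\rangle^{\frac1p}
 \le\langle D_R(b)^{2p}\rangle^{\frac1{2p}}\langle D_R(b')^{2p}\rangle^{\frac1{2p}}
 \le CR^{-d}\le C(n+1)^{-d}.
\]

\medskip

{\bf Step 3}. The first derivative. Now let $n:=|x-x_b|_\infty$, and pick
$\nu\in\{\pm e_1,\ldots,\pm e_d\}$ with $(x-x_b)\cdot\nu=n$. For $k\ge0$, let
$b_k$ be the edge joining $x+k\nu$ and $x+(k+1)\nu$, so that
$|x_{b_k}-x_b|_\infty\ge n+k$. As an element of $\ell^2(\Z^d)$, the function
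$u_b$ tends to zero at infinity. Hence
\begin{equation}\label{ray}
 \nabla G_T(b,x)=u_b(x)=\mp\sum_{k=0}^\infty\Gamma(b_k,b),
\end{equation}
where the sign is opposite to that of $\nu$. From \eqref{T.4} and $d\ge2$ we
infer
\begin{equation}\label{T.5}
 \langle|\nabla G_T(b,x)|^p\rangle^{\frac1p}
 \le C\sum_{k=0}^\infty(n+k+1)^{-d}\le C(n+1)^{1-d}.
\end{equation}

\medskip

{\bf Step 4}. Conclusion. Up to a factor $C(d)$, the number $n+1$ is comparable
to $|b-b'|+1$ in \eqref{T.4} and to $|b-x|+1$ in \eqref{T.5}. No constant
depends on $T$. Letting $T\to\infty$, we obtain \eqref{T.1} and \eqref{T.2}
from \eqref{limit} and Fatou's lemma.\qed

\begin{remark}\label{R.limit}
The proof also shows that the limits \eqref{limit} exist in every stochastic
$L^p$-norm, $p<\infty$, including for $d=2$. Indeed, for finitely supported $g$,
\[
 \sum_{e,b}g(e)\Gamma(e,b)g(b)
 =\max_{v\in\ell^2(\Z^d)}\Big(2\sum_eg(e)\nabla v(e)-\cE(v,v)\Big)
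\]
is non-decreasing in $T$ and bounded by \eqref{energy}. By polarization,
$\Gamma(e,b)$ converges boundedly for every $a$. By \eqref{T.4}, the series
\eqref{ray} converges in $L^p$ uniformly in $T$, so that $\nabla G_T(b,x)$
converges in $L^p$ as well.
\end{remark}


\end{document}
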